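\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\DI}{\mathbf{DI}}
\newcommand{\eps}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\tA}{{}^{t}\!A}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Infinitely badly approximable affine forms: a short proof]{A short proof of Kim's theorems on infinitely badly approximable affine forms}
\author{Claude}
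\date{Autonomous unpublished manuscript}

\begin{abstract}
An affine form $(A,\mb{b})$ is \emph{infinitely badly approximable} when $\|\mb{q}\|^{n/m}\|A\mb{q}-\mb{b}\|_\Z$ tends to infinity with $\mb{q}\in\Z^n$. T.~Kim characterized these forms by a singularity property of $\tA$, and found their Hausdorff dimension for $m=1$. We prove both theorems by elementary lattice point counting, without using any known result on singular vectors. Kim's estimates for $1/\eps$-badly approximable forms are included, with a slightly better lower bound which also holds for irrational shifts.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and motivation}
Write $\|\cdot\|$ for the supremum norm, and $\|\cdot\|_\Z$ (or $|\cdot|_\Z$ for scalars) for the distance to the integer lattice. For $M\in(0,\infty]$, let $\Bad(M)$ consist of the pairs $(A,\mb{b})\in M_{m,n}(\R)\times\R^m$ with
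\[
\liminf_{\mb{q}\in\Z^n,\ \|\mb{q}\|\to\infty}\|\mb{q}\|^{\frac nm}\|A\mb{q}-\mb{b}\|_\Z\geq M,
\]
and put $\Bad^{\mb{b}}(M)=\{A:(A,\mb{b})\in\Bad(M)\}$. The pairs in $\Bad(\infty)$ are called \emph{infinitely badly approximable}. Dirichlet's theorem shows that the lower limit is at most $1$ when $\mb{b}\in\Z^m$, so such pairs occur only in the inhomogeneous theory.

Kim \cite{Kim24} related these pairs to singular matrices. For $m=1$ he computed their dimension, by adapting the construction with which Cheung and Chevallier \cite{CC16}, extending \cite{Che11}, found the dimension of the singular vectors. Recently Mirzadeh \cite{Mir26} determined $\dim_H\Bad^{\mb{b}}(\infty)$ for all $(m,n)\neq(1,1)$, confirming a conjecture of Kim. His proof rests on effective equidistribution of expanding horospheres. The aim of this note is to obtain Kim's theorems with neither of these tools.

\subsection{Main results}
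Following \cite{Kim24}, call the transpose $\tA$ \emph{singular for $\mb{b}$} if, for every $\eps>0$, the system
\begin{equation}\label{eq:sing}
\|\tA\mb{y}\|_\Z<\eps|\mb{b}\cdot\mb{y}|_\Z X^{-\frac mn},\qquad \|\mb{y}\|<|\mb{b}\cdot\mb{y}|_\Z X
\end{equation}
is solvable in $\mb{y}\in\Z^m$ once $X$ is large enough.

\begin{thm}[{\cite[Theorem 1.1]{Kim24}}]\label{thm:1}
A pair $(A,\mb{b})\in M_{m,n}(\R)\times\R^m$ belongs to $\Bad(\infty)$ exactly when $\tA$ is singular for $\mb{b}$.
\end{thm}

Most of the work, here as in \cite{Kim24}, goes into the dimension theorem.

\begin{thm}\label{thm:2}
Let $m=1$ and $n\geq2$. Every $b\in\R\setminus\Z$ satisfies
\[
\dim_H\Bad^b(\infty)=\frac{n^2}{n+1},\qquad\text{and}\qquad \dim_H\Bad(\infty)=\frac{n^2}{n+1}+1.
\]
Furthermore, there are $c,C,\eps_*>0$, depending only on $n$, such that for $b\in\R\setminus\Z$ and $0<\eps\le\eps_*$,
\begin{equation}\label{eq:main}
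\frac{n^2}{n+1}+c\eps\leq\dim_H\Bad^b(1/\eps)\leq\frac{n^2}{n+1}+C\eps^{\frac12}.
\end{equation}
\end{thm}

\begin{rem}
Theorem \ref{thm:2} contains \cite[Theorem 1.4]{Kim24}, where \eqref{eq:main} is proved for rational $b$, with $\eps^t$ ($t>1$) in place of $c\eps$. For $n\geq3$ the order $\eps$ is optimal, by Corollary \ref{cor:DI} below and a recent upper bound of Yang and Zhu \cite[Theorem 1.2]{YZ26}.
\end{rem}

\subsection{Discussion of the proofs}
As in \cite{CC16,Kim24}, the lower bounds come from a tree of rational points, in which the children of $x$ are built from primitive vectors of the Farey lattice $\Lam_x=\Z^n+\Z x$. One has to show that many children again have a well-shaped Farey lattice, and that they are well spaced. For this, \cite{Kim24} imports from \cite{CC16} the theory of self-similar coverings, the spacing and summation estimates of Section 6, and the distribution theorem for Farey lattices of Section 8. Three choices allow us to drop all of this.
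\begin{enumerate}
\item The ratio between the denominators of a child and its parent is always exponentially large in $1/\eps$, whereas the distortion of $\Lam_x$ is polynomial in $1/\eps$. Crude counting in a box is then accurate enough.
\item The shape of $\Lam_x$ is measured in the dual lattice. A child can be badly shaped only if its vector is orthogonal to a short dual vector of the parent, and a union bound removes these children.
\item A child's distance to its parent determines its denominator up to a constant factor. This makes the balls around the children disjoint, and the mass distribution principle applies directly.
\end{enumerate}
The shift enters only through the condition $|bq|_\Z\geq1/4$ on the denominators. Since this threshold is fixed, one tree construction handles both $\Bad^b(\infty)$ and $\Bad^b(1/\eps)$, for all $b\notin\Z$.

Several ingredients are borrowed. The form of the children is that of \cite[Section 6]{CC16}, and restricting their denominators by means of $|bq|_\Z$ is Kim's idea. Control through the dual lattice is used for weighted singular vectors by Liao, Shi, Solan and Tamam \cite[Section 4]{LSST20} and by Yang and Zhu \cite{YZ26}, who also let the logarithm of the ratio in (1) range over values of order $1/\eps$. Lemma \ref{lem:three} is essentially \cite[Lemma 2.3]{Mir26}. Our contribution is the short argument, Lemma \ref{lem:count} and Proposition \ref{prop:step}, that results from combining these ideas.

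The two remaining parts are streamlined versions of known arguments. For Theorem \ref{thm:1}, the transference theorem \cite[Chapter V, Theorem XVII]{Cas57} quoted in \cite{Kim24} is replaced by the classical device of rounding in a reduced basis (compare \cite{Has88}). The upper bound is quoted from \cite{CC16} in \cite{Kim24}. We prove it in Subsection \ref{sub:upper}, following \cite{CC16}; a reader content with the quotation can skip that subsection.

\medskip
\noindent\textit{Structure of the paper.}
Theorem \ref{thm:1} is proved in Section \ref{sec:2}. Section \ref{sec:3} contains three lemmas, from which Theorem \ref{thm:2} is derived in Section \ref{sec:4}.

\medskip
\noindent\textit{Convention.}
The constants in $\ll$, $\asymp$ and $O(\cdot)$, and the meaning of ``$\eps$ is small'', depend only on $m$ and $n$. Balls and $\dist$ refer to the Euclidean norm $|\cdot|$. For a lattice $\Gamma$, we write $\vol\Gamma$ for its covolume in its span, $\lam_1(\Gamma)$ for the length of a shortest nonzero vector, and $\Gamma^*$ for the dual lattice.

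\section{Transference principle}\label{sec:2}
Fix $(A,\mb{b})$, and for $T>0$ set
\begin{align*}
D(T)&=\min_{\mb{q}\in\Z^n}\max\bigl(T^{\frac nm}\|A\mb{q}-\mb{b}\|_\Z,\ T^{-1}\|\mb{q}\|\bigr),\\
D^*(T)&=\sup_{\mb{y}\in\Z^m\setminus\{0\}}\frac{|\mb{b}\cdot\mb{y}|_\Z}{\max\bigl(T^{-\frac nm}\|\mb{y}\|,\ T\|\tA\mb{y}\|_\Z\bigr)}.
\end{align*}
By definition, for $\delta>0$,
\begin{equation}\label{eq:dict}
D^*(T)>1/\delta\iff\text{\eqref{eq:sing} is solvable with }\eps=\delta^{1+\frac mn},\ X=\delta T^{\frac nm}.
\end{equation}

\begin{thm}\label{thm:transf}
\begin{enumerate}
\item $D(T)\asymp D^*(T)$.
\item If $M\geq1$ and $D(T)\leq M$ for arbitrarily large $T$, then
\[
\liminf_{\|\mb{q}\|\to\infty}\|\mb{q}\|^{\frac nm}\|A\mb{q}-\mb{b}\|_\Z\leq M^{1+\frac nm}.
\]
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:1}]
If $(A,\mb{b})\in\Bad(\infty)$, then $D(T)\to\infty$ by (2). The converse holds because $D(\|\mb{q}\|)\leq\max(\|\mb{q}\|^{n/m}\|A\mb{q}-\mb{b}\|_\Z,1)$ for $\mb{q}\ne0$. By (1), $D(T)\to\infty$ is equivalent to $D^*(T)\to\infty$, which by \eqref{eq:dict} says that $\tA$ is singular for $\mb{b}$.
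\end{proof}

The one result we take from reduction theory is Hermite's inequality: a lattice $\Gamma$ of rank $r$ has a basis $e_1,\dots,e_r$ with $\prod_i|e_i|\leq2^{r(r-1)/4}\vol\Gamma$ (see \cite[Section 1]{LLL82}). We call such a basis \emph{reduced}, and denote the dual basis of $\Gamma^*$ by $w_1,\dots,w_r$. The distance from $e_i$ to the span of the other $e_j$ is $1/|w_i|$, so $|w_i|\vol\Gamma\leq\prod_{j\neq i}|e_j|$. Together with $e_i\cdot w_i=1$, this gives
\begin{equation}\label{eq:red}
\prod_i|e_i|\asymp\vol\Gamma\qquad\text{and}\qquad|e_i||w_i|\asymp1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:transf}]
(1) For a lattice $\Gamma$ of full rank in $\R^{m+n}$ and any $v\in\R^{m+n}$,
\[
\dist(v,\Gamma)\asymp\sup_{w\in\Gamma^*\setminus\{0\}}\frac{|w\cdot v|_\Z}{|w|}.
\]
Indeed, $|w\cdot v|_\Z\leq|w||v-u|$ for every $u\in\Gamma$. Conversely, rounding the coefficients of $v=\sum(w_i\cdot v)e_i$ gives $\dist(v,\Gamma)\leq\sum|w_i\cdot v|_\Z|e_i|\ll\sum|w_i\cdot v|_\Z/|w_i|$. Now take $v=(T^{n/m}\mb{b},0)$ and
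\begin{align*}
\Gamma&=\{(T^{\frac nm}(A\mb{q}-\mb{p}),\,T^{-1}\mb{q}):\mb{p}\in\Z^m,\ \mb{q}\in\Z^n\},\\
\Gamma^*&=\{(T^{-\frac nm}\mb{y},\,T(\mb{z}-\tA\mb{y})):\mb{y}\in\Z^m,\ \mb{z}\in\Z^n\}.
\end{align*}

(2) For arbitrarily large $T$ there is $\mb{q}$ with $\|\mb{q}\|\leq MT$ and $\|A\mb{q}-\mb{b}\|_\Z\leq MT^{-n/m}$. If infinitely many different $\mb{q}$ occur, we are done. Otherwise one of them, $\mb{q}_0$, satisfies $A\mb{q}_0-\mb{b}\in\Z^m$. Then $\|A\mb{q}-\mb{b}\|_\Z=\|A(\mb{q}-\mb{q}_0)\|_\Z$ for all $\mb{q}$, and the lower limit is at most $1$ by Dirichlet's theorem.
\end{proof}

From now on $m=1$ and $n\geq2$, and we regard $A$ as a vector $\theta\in\R^n$. Let
\[
\DI(\eps)=\Bigl\{\theta\in\R^n:\min_{1\leq q<X}\dist(q\theta,\Z^n)\leq(\eps/X)^{\frac1n}\text{ for all large }X\Bigr\}.
\]

\begin{cor}\label{cor:DI}
There is $C_1=C_1(n)$ with $\Bad^b(1/\eps)\subset\DI(C_1\eps)$ for all $b\in\R$ and $0<\eps\leq1/2$.
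\end{cor}
\begin{proof}
Let $\theta\in\Bad^b(1/\eps)$. Theorem \ref{thm:transf} with $M=(2\eps)^{-1/(n+1)}$ gives $D^*(T)\gg D(T)>M$ for all large $T$. Apply \eqref{eq:dict} with a suitable $\delta\asymp\eps^{1/(n+1)}$, noting that $\delta^{1+1/n}\asymp\eps^{1/n}$ and $|by|_\Z\le1$.
\end{proof}

\section{Preliminaries for the dimension estimates}\label{sec:3}

\subsection{Counting lattice points}
The coordinates of $v\in\Gamma$ in a reduced basis are the integers $w_i\cdot v$. So \eqref{eq:red} gives
\begin{equation}\label{eq:count}
\card\{v\in\Gamma:|v|\leq L\}\ll\prod_{i=1}^r\Bigl(1+\frac L{|e_i|}\Bigr),
\end{equation}
which is $\ll L^r/\vol\Gamma$ if all $|e_i|\ll L$. By symmetry, the same holds for $\Gamma^*$ with the $w_i$ in place of the $e_i$.

\begin{lem}\label{lem:count}
Let $\eps$ be small, and let $\Lam\subset\R^n$ be a lattice of rank $n$ with $\vol\Lam=1$ and $\lam_1(\Lam^*)\geq\eps$.
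\begin{enumerate}
\item We have $\lam_1(\Lam)\gg\eps^{n-1}$.
\item For $L\geq\eps^{-n(n+2)}$, there are $\gg L^n$ primitive $\al\in\Lam$ such that $|\al|\asymp L$ and every nonzero $k\in\Lam^*$ orthogonal to $\al$ has $|k|\gg L^{1/(n-1)}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take a reduced basis of $\Lam$. Since $|w_i|\geq\eps$, we have $|e_i|\ll\eps^{-1}$, and so $|w_i|\leq\prod_{j\neq i}|e_j|\ll\eps^{1-n}$. A nonzero $v\in\Lam$ has $|w_i\cdot v|\geq1$ for some $i$, whence $|v|\gg\eps^{n-1}$.

(2) Put $R=\eps^{-n}$, so that $L\geq R^{n+2}$. By the above, all $|e_i|$ and $|w_i|$ are at most $R$, and $\lam_1(\Lam)$ and $\lam_1(\Lam^*)$ are at least $1/R$. The box
\[
P=\Bigl\{\sum a_ie_i: a_i\in\Z,\ 1\leq a_i\leq H_i\Bigr\},\qquad H_i=\lfloor L/|e_i|\rfloor,
\]
has $\asymp L^n$ elements, each of length at most $nL$. The proportion of non-primitive elements is at most $\sum_{g\geq2}g^{-n}<2/3$, and the proportion with $a_1\leq H_1/6$ is at most $1/6$. Thus at least a sixth of the $\al\in P$ are primitive and satisfy $|\al|\geq a_1/|w_1|\gg L$.

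Let $K=\kappa L^{1/(n-1)}$, where $0<\kappa<1$. We discard those $\al\in P$ which are orthogonal to some $k\in\Lam^*$ with $0<|k|\leq K$. We may take $k$ primitive, and then $\Lam\cap k^\perp$ has rank $n-1$ and covolume $|k|$. The vectors in a reduced basis of $\Lam\cap k^\perp$ have lengths at least $1/R$, with product $\ll K$. So each has length $\ll KR^{n-2}\leq L$, and \eqref{eq:count} gives $\card(P\cap k^\perp)\ll L^{n-1}/|k|$.

By \eqref{eq:count} again, $\Lam^*$ has $O(\rho^n)$ vectors of length at most $\rho$ whenever $\rho\geq R$. Summing first over $|k|\leq R$ and then over dyadic shells, we find that the number of discarded vectors is
\[
\ll L^{n-1}\sum_{0<|k|\leq K}\frac1{|k|}\ll L^{n-1}(R^{n+1}+K^{n-1})\leq(\eps^n+\kappa)L^n .
\]
This is less than $\frac1{12}\card P$ if $\kappa=\kappa(n)$ and $\eps$ are small.
\end{proof}

\subsection{Farey lattices}
For $x\in\Q^n$, let $q_x$ be the least positive integer with $q_xx\in\Z^n$. The \emph{Farey lattice} $\Lam_x=\Z^n+\Z x$ has covolume $1/q_x$, and its dual is $\Lam_x^*=\{k\in\Z^n:k\cdot x\in\Z\}$. For $\al\in\Lam_x$, the integers $r$ with $\al+rx\in\Z^n$ form one residue class modulo $q_x$, which we call the \emph{class of $\al$}.

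\begin{lem}\label{lem:farey}
Let $x\in\Q^n$.
\begin{enumerate}
\item For $y\in\Q^n$, the vector $\al=q_y(y-x)$ lies in $\Lam_x$. For an integer $N\ge1$, each $\al$ comes from at most $N$ points $y$ with $q_y\leq Nq_x$.
\item If $\al\in\Lam_x$ is primitive and $r>0$ is in its class, then $y=x+\al/r$ has $q_y=r$.
\item If $y\in\Q^n$, $k\in\Lam_y^*$ and $q_x|y-x||k|<1$, then $k\cdot(y-x)=0$, and so $k\in\Lam_x^*$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We have $\al+q_yx\in\Z^n$. So $\al\in\Lam_x$, the integer $q_y$ is in the class of $\al$, and the pair $(\al,q_y)$ determines $y$.

(2) Since $ry\in\Z^n$, $q_y$ divides $r$. By (1), $(q_y/r)\al\in\Lam_x$, and primitivity forces $q_y=r$.

(3) The number $q_x\,k\cdot(y-x)$ is an integer of absolute value less than $1$.
\end{proof}

\begin{lem}[{cf.\ \cite[Lemma 2.3]{Mir26}}]\label{lem:three}
If $|bq|_\Z\geq1/4$, then among any three consecutive members $r$ of a residue class modulo $q$, at least one has $|br|_\Z\geq1/4$.
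\end{lem}
\begin{proof}
Otherwise the three numbers $br$ are congruent modulo $1$ to $u_0,u_1,u_2\in(-\frac14,\frac14)$. The integer $u_0-2u_1+u_2$ must then vanish, so $|bq|_\Z\leq|u_1-u_0|=\frac12|u_2-u_0|<\frac14$.
\end{proof}

\section{Dimension estimates}\label{sec:4}
Theorem \ref{thm:2} is a consequence of the next two statements.

\begin{thm}\label{thm:lower}
There are $c_0,C_0>0$, depending only on $n$, such that for $b\in\R\setminus\Z$ and all small $\eta\geq0$,
\[
\dim_H\Bad^b(c_0/\eta)\geq\frac n{n+1}\Bigl(n+\frac\eta{C_0}\Bigr),
\]
where $c_0/0=\infty$.
\end{thm}

\begin{thm}[{\cite{CC16}}]\label{thm:upper}
For small $\eps>0$, $\dim_H\DI(\eps)\leq\frac{n^2}{n+1}+O(\eps^{1/2})$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Theorem \ref{thm:lower} with $\eta=c_0\eps$ is the lower bound in \eqref{eq:main}. Corollary \ref{cor:DI} and Theorem \ref{thm:upper} give the upper bound. Taking $\eta=0$ in the former and letting $\eps\to0$ in the latter, we get $\dim_H\Bad^b(\infty)=\frac{n^2}{n+1}$.

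Next, $\Bad(\infty)\subset\DI(C_1\eps)\times\R$ for all small $\eps$, so $\dim_H\Bad(\infty)\leq\frac{n^2}{n+1}+1$. For the reverse inequality, recall that any $F\subset\R^n\times\R$ satisfies
\[
\int^*\mathcal H^s(\{\theta:(\theta,b)\in F\})\,db\leq c_s\,\mathcal H^{s+1}(F)\qquad(0\le s\le n),
\]
where $\int^*$ is the upper integral \cite[Theorem 7.7]{Mat95}. For $F=\Bad(\infty)$ and $s<\frac{n^2}{n+1}$, the integrand is infinite at every $b\notin\Z$.
\end{proof}

\subsection{Fractal structure}
Fix $b\in\R\setminus\Z$. Call $x\in\Q^n$ \emph{$\eps$-good} if
\[
|bq_x|_\Z\geq\tfrac14\qquad\text{and}\qquad\lam_1(\Lam_x^*)\geq\eps q_x^{1/n}.
\]
The second condition means that Lemma \ref{lem:count} applies to $q_x^{1/n}\Lam_x$. Let $B_\eps(x)$ be the closed ball with center $x$ and radius $\eps^nq_x^{-1-1/n}$.

Good points exist for every $\eps\leq1/2$. Indeed, repeated doubling gives $q\ge1$ with $|bq|_\Z\geq1/4$. Put $h=\lfloor q^{1/n}\rfloor$ and $x=(1,h,\dots,h^{n-1})/q$, so that $q_x=q$. If $k\in\Lam_x^*$ and $\|k\|<h$, then $\sum k_ih^{i-1}$ is a multiple of $q$ of absolute value less than $q$. It therefore vanishes, and reduction modulo $h$ gives $k_1=0$, $k_2=0$, and so on. Hence $\lam_1(\Lam_x^*)\geq h\geq q^{1/n}/2$.

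\begin{prop}\label{prop:step}
There is $C_0=C_0(n)$ such that, for small $\eps$, every $\eps$-good point $x$ has a finite set $\sigma_\eps(x)$ of $\eps$-good \emph{children} $y$ with the following properties:
\begin{enumerate}
\item[(a)] $2\leq q_y/q_x\leq2^{C_0/\eps}$;
\item[(b)] $\sum_{y\in\sigma_\eps(x)}(q_x/q_y)^n\geq2$;
\item[(c)] $q_x|\theta-x|\asymp(\eps/q_y)^{1/n}$ for all $\theta\in B_\eps(y)$;
\item[(d)] the balls $B_\eps(y)$ are pairwise disjoint and contained in $B_\eps(x)$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $q=q_x$. No implied constant in this proof depends on $C_0$. Let $N$ run over the powers of $2$ with $2^{1/\eps}\leq N\leq2^{C_0/\eps-1}$, and put $L=\eps^{1/n}N^{1-1/n}$. Since $L$ is exponentially large in $1/\eps$, Lemma \ref{lem:count}(2) applies to $q^{1/n}\Lam_x$. It provides $\gg\eps N^{n-1}$ primitive vectors $\al\in\Lam_x$ with $|\al|\asymp Lq^{-1/n}$ and
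\begin{equation}\label{eq:generic}
|k|\gg q^{\frac1n}L^{\frac1{n-1}}\geq\eps^{\frac12}(Nq)^{\frac1n}\qquad\text{for all nonzero }k\in\Lam_x^*\cap\al^\perp .
\end{equation}
The class of each $\al$ has $N$ members $r$ in $(Nq,2Nq]$. By Lemma \ref{lem:three}, at least $\lfloor N/3\rfloor$ of them satisfy $|br|_\Z\geq1/4$. Let $\sigma_\eps(x)$ consist of the points $y=x+\al/r$ for all these $N$, $\al$ and $r$. Then $q_y=r$ by Lemma \ref{lem:farey}(2), and
\begin{equation}\label{eq:dist}
q|y-x|=\frac{q|\al|}r\asymp(\eps/q_y)^{\frac1n}.
\end{equation}

\emph{The children are good.} Suppose that $k\in\Lam_y^*$ and $0<|k|<\eps q_y^{1/n}$. By \eqref{eq:dist}, $q|y-x||k|\ll\eps$, so Lemma \ref{lem:farey}(3) puts $k$ in $\Lam_x^*\cap\al^\perp$. Now \eqref{eq:generic} gives $|k|\gg\eps^{1/2}q_y^{1/n}$, which is impossible for small $\eps$.

\emph{Properties (a) and (b).} The first holds by construction. A child $y$ determines $r$, and hence $N$ and $\al$. So each $N$ yields $\gg\eps N^n$ children of its own, which contribute $\gg\eps$ to the sum in (b). There are at least $(C_0-3)/\eps$ values of $N$, so (b) holds if $C_0$ is large.

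\emph{Property (c).} The radius of $B_\eps(y)$ is at most $\eps\cdot(\eps/q_y)^{1/n}/q$. By \eqref{eq:dist} this is less than $|y-x|/2$ for small $\eps$, and (c) follows.

\emph{Property (d).} By (c) and $q_y\geq2^{1/\eps}q$, every $\theta\in B_\eps(y)$ has $|\theta-x|\ll2^{-1/(n\eps)}q^{-1-1/n}$. Hence $\theta\in B_\eps(x)$ for small $\eps$. Suppose that the balls of two children $y\neq y'$ meet. Applying (c) to a common point, we get $q_y\asymp q_{y'}$, and so $|y-y'|\ll\eps^nq_y^{-1-1/n}$. On the other hand, $y$ is good, so Lemmas \ref{lem:farey}(1) and \ref{lem:count}(1) give
\[
|y-y'|\geq\frac{\lam_1(\Lam_y)}{q_{y'}}\gg\eps^{n-1}q_y^{-1-\frac1n}.
\]
These two bounds are incompatible for small $\eps$.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
If $\eta>0$, put $\eps_j=\eta$ for all $j\geq0$. If $\eta=0$, put $\eps_j=\eps_0/\sqrt{j+1}$ with $\eps_0$ small. In both cases $(\eps_j)$ is nonincreasing, $\eps_j\to\eta$ and $1/\eps_j=o(j)$.

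Let $Q_0$ consist of one $\eps_0$-good point $x_0$, and let $Q_{j+1}=\bigcup_{x\in Q_j}\sigma_{\eps_j}(x)$. This makes sense because $\eps_j$-good points are $\eps_{j+1}$-good. For $x\in Q_j$ write $B(x)=B_{\eps_j}(x)$. By (d), the balls of each generation are disjoint, and each lies in the ball of its parent. Set
\[
E=\bigcap_{j\geq0}\ \bigcup_{x\in Q_j}B(x).
\]

\emph{The set $E$ lies in $\Bad^b(c_0/\eta)$.} Let $\theta\in\bigcap_jB(x_j)$ with $x_j\in Q_j$. Put $q_j=q_{x_j}$ and $d_j=q_j|\theta-x_j|$. By (c), $d_j\asymp(\eps_j/q_{j+1})^{1/n}$, so the $d_j$ are positive and tend to $0$. Given $k\in\Z^n$, let $j$ be the least index with $|k|d_j\leq1/8$. Then $j\to\infty$ as $|k|\to\infty$. Since $q_jx_j\in\Z^n$,
\[
\tfrac14\leq|bq_j|_\Z\leq q_j|\theta\cdot k-b|_\Z+|k|d_j,
\]
and so $|\theta\cdot k-b|_\Z\geq1/(8q_j)$. For $j\ge1$, minimality gives $|k|d_{j-1}>1/8$, that is, $q_j\ll\eps_{j-1}|k|^n$. Therefore $\|k\|^n|\theta\cdot k-b|_\Z\geq c_0/\eps_{j-1}$ with $c_0=c_0(n)>0$, which proves the inclusion.

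\emph{The dimension of $E$.} Put $t=n+\eta/C_0$. For $x\in Q_j$ and a child $y$, (a) gives $(q_x/q_y)^{\eta/C_0}\geq2^{-\eta/\eps_j}\geq1/2$. Hence $\sum_yq_y^{-t}\geq q_x^{-t}$ by (b). Give $B(x_0)$ the mass $q_{x_0}^{-t}$, and divide the mass of each ball among its children $y$ in proportion to $q_y^{-t}$. This defines a measure $\mu$ on $E$ with $\mu(B(x))\leq q_x^{-t}$ at every vertex $x$.

Let $X$ be large and $\rho=X^{-1-1/n}$. Stop each branch of the tree at its first vertex $y$ with $q_y\geq X$. The resulting balls $B(y)$ are disjoint, cover $E$, and have mass at most $X^{-t}$. By (a), such a vertex belongs to a generation $j\leq1+\log_2X$, so $1/\eps_j=o(\log X)$ uniformly in $y$. By (a) again, $q_y\leq X^{1+o(1)}$. Thus the radius of $B(y)$ lies between $\rho X^{-o(1)}$ and $\rho$. Comparing volumes, we see that a ball $U$ of radius $\rho$ meets at most $X^{o(1)}$ of these balls, so
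\[
\mu(U)\leq X^{-t+o(1)}=\rho^{\frac{nt}{n+1}-o(1)}
\]
uniformly in $U$. The mass distribution principle \cite[Section 4.1]{Fal03} states that a bound $\mu(U)\le\rho^s$ for all small balls implies $\dim_HE\ge s$. Hence $\dim_HE\geq\frac{nt}{n+1}$.
\end{proof}

\subsection{The upper bound}\label{sub:upper}
The following is the covering argument of Cheung and Chevallier, written with the tools of Section \ref{sec:3}.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
For each $x\in\Q^n$, fix a shortest nonzero $k_x\in\Lam_x^*$. A \emph{step} from $x$ to $z$ is a pair $(y,z)$ of rational points with $q_x\leq q_y<q_z$ and
\begin{align}
k_x\cdot(y-x)&=0,& q_x|y-x|&\leq4\lam_1(\Lam_x),\label{eq:y}\\
k_x\cdot(z-y)&\neq0,& q_y|z-y|&\leq2(\eps/q_z)^{\frac1n}.\label{eq:z}
\end{align}

\emph{Counting the steps.} Let $N\geq1$ be an integer. If $y$ satisfies \eqref{eq:y} and $q_y\leq Nq_x$, then $q_y(y-x)$ is a vector of $\Lam_x\cap k_x^\perp$ of length at most $4N\lam_1(\Lam_x)$. By \eqref{eq:count} there are $O(N^{n-1})$ such vectors. By Lemma \ref{lem:farey}(1) there are then $O(N^n)$ such $y$.

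Now fix $y$ satisfying \eqref{eq:y}. By Lemma \ref{lem:farey}(3), a nonzero $k\in\Lam_y^*$ either lies in $\Lam_x^*$ or has $|k|\geq1/(4\lam_1(\Lam_x))$. In both cases $|k|\gg|k_x|$, because $\lam_1(\Lam_x)|k_x|\ll1$ by \eqref{eq:red}. So a reduced basis of $\Lam_y$ consists of vectors of length $\ll1/|k_x|$. If $z$ satisfies \eqref{eq:z} and $q_z\leq Nq_y$, then $\al=q_z(z-y)\in\Lam_y$ has length at most $L=2\eps^{1/n}N^{1-1/n}q_y^{-1/n}$. As $k_x\in\Lam_y^*$, the product $k_x\cdot\al$ is a nonzero integer. Thus $L\geq1/|k_x|$ if any such $z$ exists. By \eqref{eq:count} there are then $O(L^nq_y)=O(\eps N^{n-1})$ vectors $\al$, and hence $O(\eps N^n)$ points $z$.

Summing over dyadic ranges of $q_y/q_x$ and of $q_z/q_y$, we obtain for $0<\tau\leq1$
\begin{equation}\label{eq:sum}
\sum_{\text{steps }(y,z)\text{ from }x}\Bigl(\frac{q_x}{q_z}\Bigr)^{n+\tau}\ll\eps\Bigl(\sum_{i\geq0}2^{-i\tau}\Bigr)^2\ll\frac\eps{\tau^2}.
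\end{equation}
Choose $\tau\asymp\eps^{1/2}$ so that the left side is at most $1/2$ for every $x$.

\emph{Covering $\DI(\eps)$.} The rational affine hyperplanes have a union of dimension $n-1<\frac{n^2}{n+1}$, so we need only consider $\theta\in\DI(\eps)$ lying on none of them. Let $1=q_0<q_1<\cdots$ be the integers at which $\dist(q\theta,\Z^n)$ is smaller than all its earlier values. Write these distances as $d_i=q_i|\theta-x_i|$ with $q_ix_i\in\Z^n$. Minimality gives $q_{x_i}=q_i$. For all large $i$ and all $j\geq i$,
\begin{equation}\label{eq:best}
d_i\leq(\eps/q_{i+1})^{\frac1n},\qquad q_i|x_j-x_i|\leq2d_i,\qquad d_i\leq2\lam_1(\Lam_{x_i}).
\end{equation}
The first inequality is the definition of $\DI(\eps)$ at $X=q_{i+1}$, and the second is the triangle inequality. For the third, write a nonzero vector of $\Lam_{x_i}$ as $p-rx_i$ with $p\in\Z^n$, $r\in\Z$ and $|r|\leq q_i/2$. Its length is at least $1\geq d_i$ if $r=0$, and at least $|p-r\theta|-|r||\theta-x_i|\geq d_i/2$ otherwise.

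Fix a large $i$. Since $x_j\to\theta$, there is a first $j\geq i$ for which $x_{j+1}$ is off the rational hyperplane $x_i+k_{x_i}^\perp$. By \eqref{eq:best}, $(x_j,x_{j+1})$ is a step from $x_i$. Repeating this, we see that for every $\ell$ the point $\theta$ is within $q_z^{-1-1/n}$ of a point $z$ reached from $x_i$ in $\ell$ steps. Put $s=\frac{n(n+\tau)}{n+1}$. By the choice of $\tau$ in \eqref{eq:sum}, the $s$-th powers of these radii, over all $z$ reached from a given point in $\ell$ steps, add up to at most $2^{-\ell}$. So the $\theta$ with a given starting point form an $\mathcal H^s$-null set. There are countably many starting points, and therefore $\dim_H\DI(\eps)\leq s=\frac{n^2}{n+1}+O(\eps^{1/2})$.
\end{proof}

\end{document}
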